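# Generic Bifurcations of Limit Cycles in DDEs with Discrete Delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The periodic normal forms near a nonhyperbolic cycle of a delay differential equation (DDE) have the same shape as for an ordinary differential equation (ODE). This leaves open which bifurcations actually occur when the delays are prescribed and only the nonlinearity is generic. We prove a Thom transversality theorem for the normal forms of all cycles of such equations. It holds for any number of parameters for scalar equations with one delay, even for $\dot x(t)=-\mu x(t)+f(x(t-\tau))$ with $\mu>0$, where only the function $f$ of one variable is generic. For systems with several discrete delays it holds for up to three parameters. In particular, the only nonhyperbolic cycles in generic one-parameter families are nondegenerate folds, period-doublings and Neimark–Sacker points. Some restriction for systems is necessary: we construct an open set of families of DDEs having a bifurcation of cycles that generic families of ODEs with as many parameters avoid.

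**Keywords.** delay differential equations, nonhyperbolic cycles, periodic normal forms, transversality, genericity, Floquet solutions

**MSC codes.** 34K13, 34K17, 34K18, 37C20, 37G15

## 1. Introduction

The local bifurcation theory of limit cycles in ODEs has two foundations. Normal forms describe the dynamics near a nonhyperbolic cycle. Transversality shows that a generic $p$-parameter family meets only degeneracies of codimension at most $p$, and unfolds them properly. For $p=1$ this gives the theorem of Brunovský and Sotomayor [2, 21]: only nondegenerate fold, period-doubling and Neimark–Sacker bifurcations occur.

For DDEs the first foundation was laid by Lentjes, Spek, Bosschaert and Kuznetsov [16, 17], who extended the periodic normal forms of Iooss [11]. When these normal forms are applied to equations with discrete delays, the nondegeneracy and transversality conditions are assumed [1].

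The purpose of this paper is to supply the second foundation. We prove that, for a generic nonlinearity, the normal forms of all cycles are transverse to any prescribed countable collection of degeneracies in the following settings (Theorem 4.1):

- $\dot x(t)=f(x(t),x(t-\tau),\alpha)$, with any number of parameters;
- $\dot x(t)=-\mu x(t)+f(x(t-\tau))$ with $\mu>0$, and more general dissipative equations, with any number of parameters, the delay included;
- $\dot x(t)=-\alpha f(x(t-1))$ with the parameter $\alpha>0$;
- systems $\dot x(t)=f(x(t),x(t-\tau_1),\dots,x(t-\tau_d),\alpha)$ in $\mathbb R^n$, with at most three parameters.

For systems with many parameters the statement is false (Theorem 4.4).

### 1.1. Background

Mallet-Paret [18] proved that all cycles are hyperbolic for a generic functional on the space of histories. For equations of the prescribed form $\dot x(t)=f(x(t),x(t-1))$, already this case $p=0$ was left as a problem, see also [8]. Generic properties of Kupka–Smale type for classes of Mackey–Glass equations were announced in the lecture [19]. We know of no result on the nondegeneracy of bifurcations of cycles in these classes. There is reason for caution, since at *equilibria* a small number of delays does restrict the normal form coefficients [3, 7].

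Three difficulties have to be overcome.

1) A perturbation of $f$ sees only finitely many values of the history, while the center manifold may have any dimension. One must therefore exclude polynomial identities between Floquet solutions and adjoint Floquet solutions.

2) These identities must be excluded at all cycles and all parameter values. We show that, outside a set of infinite codimension, the identities satisfied along a cycle are preserved by a large group of linear transformations. They can then be excluded by algebra.

3) If the period is commensurable with the delays, which cannot be avoided in families, then Liouville's formula gives genuine identities. They are responsible for the counterexample.

Jet transversality for closed orbits under restricted perturbations goes back to Klingenberg and Takens [14]; see also [4], and [20] for the use of Lie brackets. Discarding sets of infinite codimension is an idea from singularity theory [22]. The reduction of commensurable problems to ODEs is classical [13].

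### 1.2. Overview

In Section 2 we attach to each cycle the jet that encodes its normal form, and we compute its first variation. In Section 3 we study identities between Floquet solutions. Section 4 contains the transversality theorem, its consequences and the counterexample.

## 2. Jets of limit cycles for discrete DDEs

Fix delays $0=\tau_0<\tau_1<\dots<\tau_d=h$ with $d\ge1$, and write $\Gamma_x(t)=(x(t-\tau_j))_{j=0}^d$. We consider
$$\dot x(t)=F(\Gamma_x(t),\alpha),\qquad F(y,\alpha)=g(y,\alpha)+\beta(\alpha)f(cy),\tag{DDE}$$
where $x(t)\in\mathbb R^n$ and $\alpha$ ranges over an open subset of $\mathbb R^p$. The $C^\infty$ functions $g$ and $\beta$ are arbitrary but fixed, and $\beta$ is real and nowhere zero. Only $f$ will be generic. There are two classes.

- **Class A:** $c$ is the identity and $f\in C^\infty(\mathbb R^{n(d+1)},\mathbb R^n)$.
- **Class B:** $n=d=\tau_1=1$, $c(y_0,y_1)=y_1$ and $f\in C^\infty(\mathbb R,\mathbb R)$.

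By rescaling time, a common factor of the delays may be one of the parameters.

Call a set of functions $f$ *thin* if it is closed in the compact-open $C^\infty$ topology and meets every translate of some finite-dimensional subspace of $C_c^\infty$ in a Lebesgue null set. A set is *negligible* if countably many thin sets cover it. A property holds for *typical* $f$ if it fails only on a negligible set. It then holds on a set that is prevalent [10] and is residual in both the compact-open and the Whitney topology.

### 2.1. Local charts

A *cycle* is a nonconstant periodic solution $\gamma$, up to time shift. Let $T$ be its minimal period and let $1+m$ be the number of its Floquet multipliers on the unit circle, counted with algebraic multiplicity.

Near a cycle only the values of $f$ on a compact ball matter, so we may regard $f$ as an element of a Banach space $C^k$. We use the standard fact that the history $x_t\in C([-h,0],\mathbb R^n)$ is a $C^k$ function of $(t,f,\alpha,x_0)$ for $f\in C^{k+1}$ and $t>(k+1)h$, see [6, 9].

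Fix a base cycle and a hyperplane $\Sigma$ transverse to it at $\gamma_0$. For large $l$, the map $\Pi_l$ of return to $\Sigma$ after $l$ turns is as smooth as we wish, and $\Pi_l\Pi_{l'}=\Pi_{l+l'}$. At the base cycle $D\Pi_l=L^l$, where $L$ is the monodromy operator modulo $\dot\gamma_0$. The first return map need not be smooth, so we use
$$H(f,\alpha,x_0)=2x_0-\Pi_l(x_0)-\Pi_{l+1}(x_0).$$
We take $l$ so large that $\mathsf p_1(z)=2-z^l-z^{l+1}$ has no zero in $\sigma(L)\setminus\{1\}$. Its zero at $1$ is simple.

**Lemma 2.1.** *Near the base cycle, the zeros of $H$ are exactly the cycles with period close to $T$.*

*Proof.* Such cycles are clearly zeros. Conversely, let $H=0$ and put $a=\Pi_lx_0-x_0=x_0-\Pi_{l+1}x_0$. Linearizing $\Pi_l\Pi_{l+1}=\Pi_{l+1}\Pi_l$ and $\Pi_l^{l+1}=\Pi_{l+1}^l$ gives
$$\mathsf p_1(L)a=o(\|a\|),\qquad \mathsf p_2(L)a=o(\|a\|),\qquad \mathsf p_2(z)=\sum_{j=0}^lz^{lj}+\sum_{j=0}^{l-1}z^{(l+1)j},$$
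as the base point is approached. The two polynomials have no common zero in $\sigma(L)$, so $a=0$. Both return times are then periods, and so is their difference. ∎

The hyperbolic component of $H=0$ can be solved in the form $x_0=x_0(f,\alpha,\zeta)$ with $\zeta\in\mathbb R^m$. There remains an equation $H_c(f,\alpha,\zeta)=0$ in $\mathbb R^m$. We call this description a *chart*.

Let $\mathcal J_m^r$, $r\geq1$, be the manifold of $r$-jets at $\xi=0\in\mathbb R^m$ of maps
$$\mathcal D(t,\xi)=(t-\theta(\xi),P(\xi)),\qquad \theta(0)>0,\quad P(0)=0,\quad \det DP(0)\ne0.$$
Here $P$ represents the Poincaré map on the center manifold and $\theta$ the return time. A subset of $\mathcal J_m^r$ is *invariant* if it is preserved under conjugation by the coordinate changes $(t,\xi)\mapsto(t+a(\xi),b(\xi))$ with $b(0)=0$. The flow on the center manifold is the quotient of the flow of $\partial_t$ by $\mathcal D$. Thus coordinate-free conditions on periodic normal forms are exactly invariant subsets.

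Put $V=\mathbb R\times\mathbb R^m$ and $e_0=(1,0)$. A bar denotes the $\mathbb R^m$-component. A function on the cycles of a chart, possibly depending on further real variables, is *tame* if it is locally the restriction of a $C^1$ function of these variables and of $(f,\alpha,\zeta)\in C^{k_0}\times\mathbb R^p\times\mathbb R^m$. The integer $k_0$ is fixed for the chart.

**Lemma 2.2.** *Given $r$, every cycle in a sufficiently small chart has a jet $\mathcal D\in\mathcal J_m^r$ and $r$-jets in $\xi$ of functions $u(t,\xi)\in\mathbb R^n$ and $\psi(t,\xi)\in\mathcal L(\mathbb R^n,V)$, smooth in $t\in\mathbb R$, with the following properties.*

1. *$u(\cdot,\xi)$ solves (DDE), $u(\cdot,0)=\gamma$ and $u\circ\mathcal D=u$.*
2. *With $A_j=\partial_{y_j}F(\Gamma_u,\alpha)$,*
$$\dot\psi(t)=-\sum_{j=0}^d\psi(t+\tau_j)A_j(t+\tau_j),\qquad \psi\circ\mathcal D=D\mathcal D\,\psi,\qquad\langle\psi,Du\rangle_t=\mathrm{Id}_V,$$
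*where $Du=(\dot u,\partial_\xi u)$ and*
$$\langle\psi,w\rangle_t=\psi(t)w(t)+\sum_{j=1}^d\int_t^{t+\tau_j}\psi(s)A_j(s)w(s-\tau_j)\,ds.$$
3. *The Taylor coefficients of $u(t,\cdot)$ and $\psi(t,\cdot)$ are tame, and $\mathcal D$ is the restriction of a $C^{p+1}$ function of $(f,\alpha,\zeta)$.*

*Proof.* We compute to order $r+1$, so that first derivatives are known to order $r$. A formal $\Pi_l$-invariant manifold $K(\xi)$ in $\Sigma$, tangent to the continuation of the center space, is found order by order. The linear equations involved are uniquely solvable. Indeed, products of boundedly many continued critical multipliers and their inverses have modulus close to $1$, and the rest of the spectrum does not.

By uniqueness and commutation, $\Pi_l\circ K=K\circ P_l$ for all large $l$. Together with the return times $\theta_l$, the $P_l$ define jets $\mathcal D_l$ with $\mathcal D_l\mathcal D_{l'}=\mathcal D_{l+l'}$. Hence $\mathcal D_l=\mathcal D^l$ for $\mathcal D=\mathcal D_{l+1}\mathcal D_l^{-1}$. Let $u$ be the solution starting at $K(\xi)$, extended from large $t$ to all $t$ by $u\circ\mathcal D=u$.

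Let $U(t,s;\xi)$ be the evolution operator of the linearization along $u$. The same spectral separation gives a unique jet $\Xi(\xi)$ of linear maps from histories to $V$ such that
$$\Xi(\xi)(Du)_0=\mathrm{Id}_V,\qquad \Xi(P_l\xi)\,U(\theta_l(\xi),0;\xi)=D\mathcal D_l(\xi)\,\Xi(\xi)$$
for all large $l$. With $X_0$ the unit jump at the right end of the history interval, set
$$\psi(s,\xi)=D\mathcal D_l(\xi)^{-1}\,\Xi(P_l\xi)\,U(\theta_l(\xi),s;\xi)X_0 .$$
This does not depend on $l$ once $\theta_l-s$ is large. The variation-of-constants formula gives the adjoint equation and $\langle\psi,w\rangle_0=\Xi w_0$, see [9]. Replacing $l$ by $l+1$ gives the equivariance.

These constructions use only Riesz projections, invertible linear equations built from derivatives of the solution map, and initial value problems on bounded intervals. The resulting formulas make sense, with any prescribed finite smoothness, also when $x_0$ is not periodic. This proves (3) for $\mathcal D$, and for $t$ in a late interval of length $2T$. Equivariance gives (3) for all $t$ with the same $k_0$. ∎

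By uniqueness, at the base cycle $\mathcal D$ is the jet determined by the center manifold of [16].

**Definition 2.3.** A cycle is *regular* if $D_{(\alpha,\zeta)}H_c$ is onto. The nearby cycles of the family then form a $p$-dimensional manifold. Let $\mathcal W$ be a collection of invariant submanifolds of the spaces $\mathcal J_m^r$. A cycle is *$\mathcal W$-transverse* if it is regular and the map $\mathcal D$ on this manifold is transverse, at that cycle, to all members of $\mathcal W$ with the appropriate $m$.

Regularity means that $(\mathrm{Id}-DP(0),\partial_\alpha P(0))$ is onto on the parameter-dependent center manifold. A change of chart conjugates $\mathcal D$, so the definition does not depend on the chart.

For each $m$ and $r$, countably many charts cover all cycles, of all equations (DDE), with that value of $m$. From now on each cycle is considered in one of these charts.

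### 2.2. The first variation

Let $\mathcal P^r$ be the space of polynomial maps $\mathbb R^m\to V$ of degree at most $r$. Define $\mathcal I(\delta f)\in\mathcal P^r$ as the $r$-jet of
$$\xi\mapsto\beta\int_0^{\theta(\xi)}\psi(t,\xi)\,\delta f(c\Gamma_u(t,\xi))\,dt .$$
Write $M=DP(0)$ and $\hat M=D\mathcal D(0)$.

**Lemma 2.4.** *Suppose that $\delta f\mapsto\mathcal I(\delta f)(0)$ is onto $V$. Then $D_{(f,\zeta)}H_c$ is onto. Every $\delta f$ with $\bar{\mathcal I}(\delta f)(0)=0$ lifts to a tangent vector of $\{H_c=0\}$ with $\delta\alpha=0$, along which*
$$\delta\mathcal D=D\mathcal D\cdot\mathcal I(\delta f)\quad\text{modulo the tangent space of the conjugacy class of }\mathcal D.$$

*Proof.* The center component of $D_f\Pi_l\,\delta f$ is $\sum_{j=1}^lM^j\bar{\mathcal I}(\delta f)(0)$. So the center component of $D_fH\,\delta f$ is $-M\mathsf p_3(M)\bar{\mathcal I}(\delta f)(0)$, where $\mathsf p_3(z)=\mathsf p_1(z)/(1-z)$. The matrix $\mathsf p_3(M)$ is invertible, and $D_{x_0}H$ is invertible on the hyperbolic part. This gives the first claim, and a lift for which $\delta x_0$ has zero center component.

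The variation $w=\delta u$ solves the linearized equation with forcing $\beta\,\delta f$. Hence $\frac{d}{dt}\langle\psi,w\rangle_t=\beta\psi\,\delta f$. Put $\kappa(\xi)=\langle\psi,w\rangle_0$, so that $\bar\kappa(0)=0$. Differentiating $u\circ\mathcal D=u$ gives
$$w=w\circ\mathcal D+Du\,(D\mathcal D)^{-1}\delta\mathcal D.$$
Pairing with $\psi$ at $t=\theta(\xi)$ yields
$$\delta\mathcal D=D\mathcal D\cdot\mathcal I(\delta f)+(D\mathcal D\cdot\kappa-\kappa\circ P).$$
The last term is an infinitesimal conjugation. ∎

**Lemma 2.5.** *Let $G(f,\vartheta)\in\mathbb R^a$ be a $C^j$ function of $(f,\vartheta)\in C^k\times\mathbb R^b$, with $j>\max(0,b-a)$. Suppose that $DG$ is onto at some point. Then this point has a neighborhood such that the set of $f$ for which $G(f,\cdot)$ has a zero there with $D_\vartheta G$ not onto is thin.*

*Proof.* Choose a finite-dimensional $E\subset C_c^\infty$ such that $DG$ is onto on $E\times\mathbb R^b$. This persists on the product of a closed ball in $C^k$ and a compact ball in $\mathbb R^b$. The set in question is closed by compactness. It is null in each translate of $E$ by the finite-dimensional parametric transversality theorem. ∎

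By Lindelöf's theorem, Lemma 2.5 can be applied at all points of any given set at once, at the cost of a negligible set of $f$. If $a>b$, it excludes zeros altogether.

## 3. Identities between Floquet solutions

Our goal is to show that $\mathcal I$ is onto. Write
$$\varphi(t)=Du(t,0),\qquad\psi(t)=\psi(t,0),\qquad\Gamma=\Gamma_\gamma,\qquad c(t)=c\Gamma(t).$$
Then $\varphi e_0=\dot\gamma$, $\varphi(t+T)=\varphi(t)\hat M$ and $\psi(t+T)=\hat M^{-1}\psi(t)$. Let $\Lambda$ be the group generated by the delays and $\Lambda_+$ the set of their finite sums, including $0$. A cycle is *commensurable* if every $\tau_j/T$ is rational.

**Lemma 3.1.** *Let $y$ solve on $\mathbb R$ a linear DDE with delays $\tau_j$ and bounded coefficients, and let it grow at most exponentially. If $y(t-\lambda)=0$ for one $t$ and all $\lambda\in\Lambda_+$, then $y=0$. Consequently, for every $t$, the rows of $\varphi(t-\lambda)$ span $V^*$ and the columns of $\psi(t+\lambda)$ span $V$, as $\lambda$ ranges over $\Lambda_+$.*

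*Proof.* For large $a$, the function $Y(s)=\sup_{\lambda}e^{-a\lambda}|y(s-\lambda)|$ is locally bounded and satisfies $Y(s)\le C|\int_t^sY|$. It vanishes by Gronwall's inequality. The adjoint equation is treated by reversing time. The consequence follows since $\langle\psi,\varphi\rangle=\mathrm{Id}$. ∎

We also need a classical observation:
$$\text{if } n=1\text{ and }\Lambda=\tau_*\mathbb Z,\text{ then }2\tau_*\notin T\mathbb Z.\tag{3.1}$$
Otherwise $y(t)=\gamma(t)-\gamma(t-\tau_*)$ satisfies $|\dot y|\le C|y|$ and $y(t+\tau_*)=-y(t)$. Then $y=0$, so $\gamma$ is a periodic solution of a scalar autonomous ODE and is constant.

### 3.1. Conditions of infinite codimension

Let $\vartheta$ consist of $(\alpha,\zeta)$ and finitely many auxiliary real variables. Suppose that for all large $k$ we have functions
$$G_k(f,\vartheta)=\sum_{i}\sigma_{k,i}\cdot D^kf(c_i)+R_k .$$
The sum is finite, and the points $c_i$ and the linear functionals $\sigma_{k,i}$ are tame. The remainder $R_k$ is a smooth function of finitely many tame quantities and of derivatives of $f$ of order less than $k$ at tame points.

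A *violation* is a common zero of the $G_k$ at which, for some point $c_*$,
$$\sum_{i:\,c_i=c_*}\sigma_{k,i}\ne0\quad\text{for all large }k.$$

**Lemma 3.2.** *The functions $f$ that occur in violations form a negligible set.*

*Proof.* At a violation take a large $k>k_0$, and choose $\hat f\in C_c^\infty$ such that the above sum does not annihilate $D^k\hat f(0)$. The functions $\delta f_\varepsilon=\varepsilon^k\hat f((\cdot-c_*)/\varepsilon)$ tend to $0$ in $C^{k-1}$. Hence $D_fG_j\,\delta f_\varepsilon\to0$ for $j<k$, whereas $D_fG_k\,\delta f_\varepsilon$ has a nonzero limit. So the functionals $D_fG_k$ with large $k$ are linearly independent. Apply Lemma 2.5 to $1+\dim\vartheta$ of the $G_k$. ∎

We shall use countably many such sequences, so for typical $f$ none of them has a violation. They arise by differentiating a function that vanishes on an interval and eliminating all time derivatives by means of the differential equations. For $k\ge2$, induction gives
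$$\begin{aligned}\varphi^{(k)}(t)&=\beta\,D^kf(c(t))\big[\dot c(t)^{k-1},c\Gamma_\varphi(t)\big]+\cdots,\\ \psi^{(k)}(t)&=-\beta\sum_j\psi(t+\tau_j)\,D^kf(c(t+\tau_j))\big[\dot c(t+\tau_j)^{k-1},c\,\iota_j(\cdot)\big]+\cdots.\end{aligned}\tag{3.2}$$
Here $\iota_j$ includes $\mathbb R^n$ as the $j$th factor, and the dots are remainders of the type $R_k$.

**Lemma 3.3.** *For typical $f$, every cycle has the following properties.*

1. *$\dot\gamma$ and $\dot c$ are nonzero on an open dense set.*
2. *If $c(t)=c(t+s)$ on an interval, then $s\in T\mathbb Z$.*
3. *If $\Gamma(t)=\Gamma(\sigma(t))$ on an interval for a $C^1$ function $\sigma$, then $\sigma(t)-t\in T\mathbb Z$.*

*Proof.* Let $\dot\gamma=0$ on an open interval $J$. By (3.2), a point of $J$ with $\dot c\ne0$ would give a violation for the derivatives of a component of $\dot\gamma$. So $\dot c=0$ on $J$, and hence $\dot\gamma=0$ on each $J-\tau_j$. Iterating and using Lemma 3.1, we find that $\gamma$ is constant. This proves (1).

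Next let $\dot\gamma(t)=\dot\gamma(t+s)$ on $J$, and treat $t$ and $s$ as auxiliary variables. A point with $\dot c(t)\ne0$ and $c(t)\ne c(t+s)$ would give a violation. So $c(t)=c(t+s)$ on $J$, and $y=\gamma-\gamma(\cdot+s)$ vanishes on $J-\tau_j$ for $j\ge1$. By iteration $y$ vanishes on $J-\tau_1-\Lambda_+$. Lemma 3.1 gives $y=0$, that is, $s\in T\mathbb Z$. This implies (2).

In (3), the equation gives $\dot\gamma(t)=\dot\gamma(\sigma(t))$, and differentiation gives $\dot\gamma(t)=\dot\sigma(t)\dot\gamma(\sigma(t))$. Thus $\dot\sigma=1$ by (1), and (2) applies. ∎

### 3.2. Symmetries of the identities

A *site* is a pair $v=(i,\lambda)\in\{1,\dots,n\}\times\Lambda$. Let $\varphi_v(t)\in V^*$ be the $i$th row of $\varphi(t+\lambda)$, and let $\psi_v(t)\in V$ be the $i$th column of $\psi(t+\lambda)$. Two sites are *equivalent*, written $v\sim w$, if they differ by a time shift in $\Lambda\cap T\mathbb Z$.

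In class A there is an *edge* from $(i',\lambda-\tau_j)$ to $(i,\lambda)$ for all $i,i',\lambda$ and $0\le j\le d$. In class B we keep only the edges with $j=1$.

Fix a cycle and an open interval $J$. Let $\mathfrak I$ be the ideal of polynomials in the variables $\varphi_v,\psi_v$ that vanish along the cycle for all $t\in J$. Consider the derivations
$$E_{wv}=\sum_{s\in\Lambda\cap T\mathbb Z}\Big(\varphi_{v+s}\frac{\partial}{\partial\varphi_{w+s}}-\psi_{w+s}\frac{\partial}{\partial\psi_{v+s}}\Big).$$
A derivation is *admissible* if it maps $\mathfrak I$ into itself. Admissible derivations form a Lie algebra and, as for elementary matrices,
$$[E_{wv'},E_{v'v}]=\pm E_{wv}\qquad\text{if }w\not\sim v.\tag{3.3}$$
If $w\not\sim v$, then $E_{wv}$ is locally nilpotent. If it is also admissible, its flow therefore preserves the zero set of $\mathfrak I$.

**Lemma 3.4.** *For typical $f$, every cycle and every $J$, the derivation $E_{wv}$ is admissible for each edge from $v$ to $w$. Moreover, no function $\varphi\mathbf v$ with $0\ne\mathbf v\in V$, and no function $\eta\psi$ with $0\neq\eta\in V^*$, vanishes on an interval.*

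*Proof.* Let $Q\in\mathfrak I$ and let $G_k$ be its $k$th time derivative along the cycle. The auxiliary variables are $t$ and the coefficients of $Q$. There are countably many choices for the degree of $Q$ and for the sites involved.

Let $w=(i,\lambda)$. By Lemma 3.3, for a dense set of $t\in J$ we have $\dot c(t+\lambda)\ne0$, and $c(t+\lambda')=c(t+\lambda)$ with $\lambda'\in\Lambda$ only if $\lambda'-\lambda\in T\mathbb Z$. Every linear map has the form $B[\dot c(t+\lambda)^{k-1},\cdot]$ for some symmetric $k$-linear map $B$. Choose the elementary matrix that belongs to the edge. By (3.2), the coefficient of $D^kf(c(t+\lambda))$ in $G_k$, evaluated at $B$, equals $\beta(E_{wv}Q)(t)$. As there is no violation, this number vanishes. By continuity $E_{wv}Q\in\mathfrak I$.

In particular, $\varphi_w\mathbf v\in\mathfrak I$ implies $\varphi_v\mathbf v\in\mathfrak I$, and $\eta\psi_v\in\mathfrak I$ implies $\eta\psi_w\in\mathfrak I$. The last claim follows by iteration from Lemma 3.1. ∎

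### 3.3. The identity imposed by a cokernel

Let $\ell$ be a nonzero linear functional on $\mathcal P^r$. Let $q$ be the highest degree in which it is nonzero, and $\ell_q$ its restriction to that degree. A covector $\eta\in V^*$ with $\eta e_0=0$ is a linear form on $\mathbb R^m$. The products $\mathbf v\,\eta^q$ with $\mathbf v\in V$ span the homogeneous maps of degree $q$. Hence
$$Q_\ell(\mathbf v,\eta_1,\eta_2)=\ell_q\Big(\mathbf v\,\big((\eta_1e_0)\eta_2-(\eta_2e_0)\eta_1\big)^q\Big)$$
is a nonzero polynomial on $V\times V^*\times V^*$.

**Lemma 3.5.** *For typical $f$, every cycle has an interval $J$ on which the following holds whenever $\ell\circ\mathcal I=0$.*

*In class A, for all $i$ and all linear forms $\nu_1,\nu_2$ on $\mathbb R^{n(d+1)}$,*
$$Q_\ell\big(\psi_{(i,0)}(t),\nu_1\Gamma_\varphi(t),\nu_2\Gamma_\varphi(t)\big)=0.\tag{3.4}$$

*In class B,*
$$Q_\ell\big(\psi(t),\varphi(t-1),\varphi(t-2)\big)=0.\tag{3.5}$$

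*Proof.* **Class A.** Take an open interval $J_0\subset(0,T)$ on whose closure $\Gamma$ is an embedding. Suppose that $\Gamma(J_0)$ lies in the image of the complement of $J_0$ in $\mathbb R/T\mathbb Z$. That image consists of a compact set of critical values, which has zero length, and countably many compact embedded arcs. By Baire's theorem one of these arcs contains a subarc of $\Gamma(J_0)$, contradicting Lemma 3.3(3). So there is an interval $J\subset J_0$ such that the cycle passes through $\Gamma(J)$ only once per period.

Choose a function $\rho$ that vanishes on this arc and has differential $(\nu_1\dot\Gamma)\nu_2-(\nu_2\dot\Gamma)\nu_1$ along it. Let $\rho_0$ be any test function whose support meets the cycle only in the arc. Let $\delta f$ have $i$th component $\rho_0\rho^q$ and all other components zero. Then $\mathcal I(\delta f)$ has no terms of degree less than $q$. Moreover, $\ell(\mathcal I(\delta f))$ is the integral of $\beta\rho_0(\Gamma(t))$ times the left side of (3.4). This proves (3.4).

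**Class B.** Let $s$ range over a small interval of regular values in the range of $\gamma$, not containing $\gamma(-1)$. Let $t_1(s),t_2(s),\dots$ be its finitely many preimages in $(-1,T-1)$, and write $t=t_1(s)$. By Lemma 3.3 and (3.1), we can shrink the interval so that $\dot\gamma(t-1)\ne0$ and $\gamma(t-1)$ differs from
$$\gamma(t-2),\quad\gamma(t),\quad\gamma(t+1),\quad\gamma(t_i-1)\ \ (i\ne1).$$

We claim that it can also be made different from $\gamma(t_i+1)$ for $i\ne1$. Otherwise $\gamma(t-1)=\gamma(t_i+1)$ on a subinterval, and differentiation gives
$$\dot\gamma(t-1)\dot\gamma(t_i)-\dot\gamma(t)\dot\gamma(t_i+1)=0.$$
Differentiate $k$ times with respect to $s$, with $t,t_i$ as auxiliary variables. Then $f^{(k)}$ occurs at $\gamma(t-2)$, $\gamma(t_i-1)$, $\gamma(t-1)$ and $\gamma(t_i)=\gamma(t)$. Its coefficient at $\gamma(t-1)$ is $-\beta\dot\gamma(t_i)(\dot\gamma(t-1)/\dot\gamma(t))^k\ne0$. This is a violation, which proves the claim.

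Define $t_i(s,\xi)$ by $u(t_i(s,\xi),\xi)=s$, and put $\epsilon_i=\operatorname{sign}\dot\gamma(t_i)$. For $\delta f$ supported in our interval, a change of variables gives $\ell(\mathcal I(\delta f))=\beta\int\delta f(s)\Omega(s)\,ds$, where
$$\Omega(s)=\sum_i\epsilon_i\,\ell\left(\xi\mapsto\frac{\psi(t_i(s,\xi)+1,\xi)}{\dot u(t_i(s,\xi),\xi)}\right).$$
Thus $\Omega=0$. Put $G_k=\Omega^{(k-q)}$, with the $t_i$ and $\ell$ as auxiliary variables.

The function $G_k$ involves derivatives of $\dot u$ and $\psi$ of total order at most $k$ in $(t,\xi)$. By the equations for $u$ and $\psi$, it contains $f^{(k)}$ only at the points $\gamma(t_i-1)$, through $\dot u$, and at the points $\gamma(t_i+1)$, through $\psi$. So $f^{(k)}(\gamma(t-1))$ arises only from the term $\beta f(u(t_1(s,\xi)-1,\xi))$ in the first denominator. At $\xi=0$ the argument of $f$ in this term has $s$-derivative $\dot\gamma(t-1)/\dot\gamma(t)$ and $\xi$-derivative
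$$\eta=\varphi(t-1)-\frac{\dot\gamma(t-1)}{\dot\gamma(t)}\varphi(t).$$
The coefficient of $f^{(k)}(\gamma(t-1))$ in $G_k$ is therefore
$$-\frac{\epsilon_1\beta}{q!\,\dot\gamma(t)^2}\Big(\frac{\dot\gamma(t-1)}{\dot\gamma(t)}\Big)^{k-q}\ell_q\big(\psi(t+1)\eta^q\big).$$
There is no violation, so the last factor vanishes. This is (3.5) at time $t+1$. ∎

From now on $f$ satisfies the conclusions of Lemmas 3.3–3.5.

### 3.4. Exceptional cycles and independence

Suppose that the cycle is commensurable. Then $\Lambda=\tau_*\mathbb Z$ and $\Lambda\cap T\mathbb Z=T_*\mathbb Z$ with $T_*=N\tau_*$. There are $N_*=nN$ equivalence classes of sites. By (3.1), either $N_*\ge3$ or $(n,N)=(2,1)$.

Put $Z=\hat M^{T_*/T}$ and $R=\mathbb R[Z]$. This algebra acts on $V$ and on $V^*$, and it is a finite product of local principal ideal rings. Let $\mathcal T\subset R$ be $\{0\}$ in class B, and in class A let
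$$\mathcal T=\operatorname{span}\{Z^{-\tau_j/T_*}:\ 0\le j\le d,\ \tau_j\in T_*\mathbb Z\}\ni1.$$

Fix $t$ and representatives of the classes. Let $\Phi$ be the column of the corresponding $\varphi_v(t)$, and $\Psi$ the row of the $\psi_v(t)$. By Lemma 3.1, the maps $\nu\mapsto\nu\Phi$ on rows and $a\mapsto\Psi a$ on columns send $R^{N_*}$ onto $V^*$ and $V$, respectively.

For an $\hat M$-invariant subspace $V'\subset V$ containing $e_0$, put
$$\mathcal K=\{\nu:\nu\Phi|_{V'}=0\},$$
and let $\mathfrak j=\mathfrak j(V')$ be the ideal generated by the entries of the rows in $\mathcal K$. It is the smallest ideal for which $V'^*/\mathfrak jV'^*$ is free of rank $N_*$ over $R/\mathfrak j$, so it does not depend on $t$. Write $R/\mathfrak j=\mathbb R[z]/(\chi)$. Then $\chi^{N_*}$ divides the characteristic polynomial of $Z|_{V'}$.

**Definition 3.6.** The subspace $V'$ is *exceptional* if the cycle is commensurable and $\mathcal T+\mathfrak j(V')\ne R$. A cycle is *exceptional* if $V$ is.

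**Lemma 3.7.**

1. *In class A, an exceptional $V'$ satisfies $\dim V'\ge N_*\deg\chi\ge6$.*
2. *In class A with $n=d=1$ there are no exceptional cycles.*
3. *In class B, an exceptional cycle has $\chi=z\pm1$ and $\int_0^T\partial_{y_0}g(\Gamma(t),\alpha)\,dt=0$.*

*Proof.* (1) Since $1\in\mathcal T$, we have $\deg\chi\ge2$. It remains to exclude $N_*=\deg\chi=2$. In that case $N=1$, so all the powers $Z^{-\tau_j/T_*}$ lie in $\mathcal T$ and must be real modulo $\mathfrak j$. Their exponents have greatest common divisor $1$. So $Z$ is real modulo $\mathfrak j$, contradicting $\deg\chi=2$.

(2), (3) Let $n=d=\tau_1=1$ and $\mathfrak j=\mathfrak j(V)\ne R$. The element
$$\Delta(t)=\varphi(t)\wedge\dots\wedge\varphi(t-N+1)$$
generates the top exterior power of the free module $V^*/\mathfrak jV^*$. The linearized equation and $\varphi(t+N)=\varphi(t)Z$ give
$$\dot\Delta(t)=\sum_{j=0}^{N-1}A_0(t-j)\,\Delta(t),\qquad\Delta(t+1)=(-1)^{N-1}Z\Delta(t).$$
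Hence $Z=\pm\exp\int_0^NA_0$ modulo $\mathfrak j$. So $\deg\chi=1$, which proves (2). All eigenvalues of $Z$ have modulus one, which proves (3). ∎

**Proposition 3.8.** *The map $\delta f\mapsto\mathcal I(\delta f)(0)$ is onto $V$ at every cycle. Suppose that $\ell\neq0$ satisfies $\ell\circ\mathcal I=0$, and that $\ell_q(\mathbf v\,\eta^q)$ depends on $\eta$ only through $\eta|_{V'}$. Then $V'$ is exceptional. In particular, $\mathcal I$ is onto $\mathcal P^r$ at every nonexceptional cycle.*

*Proof.* If $q=0$, Lemma 3.5 says that $\ell_0\psi$ vanishes on $J$, which contradicts Lemma 3.4. This proves the first claim.

Let $q\ge1$ and suppose that $V'$ is not exceptional. Fix $t\in J$ and put $w=(1,0)$. The identity (3.4) or (3.5) persists when the data $(\varphi_v(t),\psi_v(t))$ are moved by the flows of admissible $E_{w'v}$ with $w'\not\sim v$. We deduce the contradiction $\ell_q=0$.

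**Step 1: The incommensurable case.** Choose a delay $\tau$ with $\tau/T$ irrational. We have $Q_\ell(\psi_w,\varphi_{b_1},\varphi_{b_2})=0$, where $b_1=w$, $b_2=(1,-\tau)$ in class A, and $b_1=(1,-1)$, $b_2=(1,-2)$ in class B.

By compactness of $\mathbb R/T\mathbb Z$, the spanning statements of Lemma 3.1 hold at all times with $\Lambda_+$ replaced by the finite set $\Lambda_0$ of sums of boundedly many delays. For large $l$, the sites $v=(i,-l\tau-\lambda)$ with $\lambda\in\Lambda_0$ are not equivalent to $w$, $b_1$ or $b_2$. Each is joined to $b_1$, and to $b_2$, by a path that passes through time $-l\tau$ and meets the class of its endpoint only at the end. By (3.3), $E_{b_1v}$ and $E_{b_2v}$ are admissible. Their flows add multiples of $\varphi_v$ to $\varphi_{b_1}$ and $\varphi_{b_2}$, so these two covectors can be given arbitrary values.

Now take $v'=(i,l'\tau+\lambda)$ with $\lambda\in\Lambda_0$, and $l'$ so large that these sites are inequivalent to all the previous ones. In the same way $E_{v'w}$ is admissible. These flows move $\psi_w$ to any value without changing $\varphi_{b_1}$ or $\varphi_{b_2}$. Hence $Q_\ell=0$, a contradiction.

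**Step 2: The group in the commensurable case.** Data in the zero set of $\mathfrak I$ are determined by $(\Phi,\Psi)$. We claim that this set is preserved by
$$(\Phi,\Psi)\mapsto(B\Phi,\Psi B^{-1}),\qquad B\in SL_{N_*}(R).$$
For distinct representatives $v_1,v_2$, the derivation $E_{v_1,v_2+jT_*}$ acts as the elementary matrix with entry $Z^j$. Let $L_{v_1v_2}\subset R$ be the real span of those $Z^j$ for which it is admissible. Elementary matrices generate $SL_{N_*}(R)$, so it suffices to show that $L_{v_1v_2}=R$.

The edges form a strongly connected graph on the classes, weighted by powers of $Z$. By (3.3), $L_{v_1v_3}L_{v_3v_2}\subset L_{v_1v_2}$ for distinct $v_1,v_2,v_3$. So $L_{v_1v_2}$ contains the weight of every simple path from $v_2$ to $v_1$, which is a unit. Also by (3.3), it is stable under multiplication by the weight of any loop at $v_1$.

If $N_*\ge3$, the inclusions show that all the spaces $L_{v_1v_2}$ have the same dimension and are unit multiples of one another. The inclusion $L_{v_1v_3}L_{v_3v_1}L_{v_1v_2}\subset L_{v_1v_2}$ then shows that they are stable under the weights of all simple closed paths, and hence of all closed paths. These weights include $Z^{-j}$ for all large $j$. If $N_*=2$, then $N=1$ and these powers are already products of weights of loops at $v_1$. In both cases $L_{v_1v_2}=R$.

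**Step 3: Conclusion in the commensurable case.** Put $\pi(\nu)=(\nu\Phi)e_0$. This functional is nonzero and satisfies $\pi(Z\nu)=\pi(\nu)$. Recall that a vector is *unimodular* if its entries generate $R$. An open dense set of columns $a\in R^{N_*}$ has the following properties:

- $a$ is unimodular, so that $a^\perp=\{\nu:\nu a=0\}$ is free of rank $N_*-1$;
- $\pi$ is nonzero on $a^\perp$;
- $\mathcal Ka=\mathfrak j$.

The second property uses $N_*\ge2$. For the third, note that in each local factor of $R$ the module $\mathcal K$ contains a generator of $\mathfrak j$ times a unimodular row.

For such $a$ consider the real vector space
$$\mathcal N_a=\{\nu:\ \nu a\in\mathcal T,\ \pi(\nu)=0\}.$$
Since $\mathcal T+\mathcal Ka=R$, the map $\nu\mapsto\nu\Phi|_{V'}$ sends $\mathcal N_a$ onto the annihilator of $e_0$ in $V'^*$. The vectors $\Psi a$ span $V$. So $\ell_q=0$ follows once we prove
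$$\ell_q\big(\Psi a\,(\nu\Phi)^q\big)=0\tag{3.6}$$
for $\nu$ in a nonempty open subset of $\mathcal N_a$.

*Class A.* Take the $\nu\in\mathcal N_a$ for which $\nu a$ is a unit. They exist because $1\in\mathcal T$ and $\pi\ne0$ on $a^\perp$. Choose $b\not\sim w$ with an edge to $w$, and use $b$ and $w$ as representatives. Let row $w$ of $B$ be $(\nu a)^{-1}\nu$, and let the other rows be a basis of $a^\perp$. Arrange that $\det B=1$ and that $\pi$ is nonzero on row $b$.

The transformed data have $\psi_w=\Psi a$ and $\varphi_be_0\ne0$. Since $\nu a\in\mathcal T$, the covector $\nu\Phi=\varphi_w\cdot(\nu a)$ is a real combination of the $\varphi_{(1,-\tau_j)}$. So (3.4) gives $Q_\ell(\Psi a,\varphi_b,\nu\Phi)=0$, which is (3.6).

*Class B.* Use $w,b_1,b_2$ from Step 1 as representatives, which is possible as $N\ge3$. Take the unimodular $\nu\in\mathcal N_a$. They exist because $a^\perp$ has rank at least $2$. Let row $w$ of $B$ have product $1$ with $a$, and let the other rows be a basis of $a^\perp$ with $\nu$ in row $b_2$. Arrange that $\det B=1$ and that $\pi$ is nonzero on row $b_1$. Then (3.5) for the transformed data is (3.6). ∎

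## 4. Generic bifurcations of limit cycles

### 4.1. The transversality theorem

**Theorem 4.1 (Transversality).** *Fix $g$, $\beta$, the delays, and a countable collection $\mathcal W$ of invariant submanifolds of the spaces $\mathcal J_m^r$. For typical $f$, every cycle of (DDE), at every parameter value, is regular, and every nonexceptional cycle is $\mathcal W$-transverse. Moreover, for typical $f$ all cycles are $\mathcal W$-transverse in each of the following cases:*

1. *class A with $n=d=1$, for any $p$;*
2. *class B with $\partial_{y_0}g$ nowhere zero, for any $p$;*
3. *class A with any $n$ and $d$, for $p\le3$;*
4. *class B with any $g$, for $p\le1$.*

*In these cases no cycle has its jet in a member of $\mathcal W$ of codimension greater than $p$.*

*Proof.* **Step 1: Nonexceptional cycles.** By Proposition 3.8 and Lemma 2.4, $DH_c$ is onto at every cycle. Lemma 2.5 gives regularity for typical $f$.

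Let a nonexceptional cycle have its jet in $W\in\mathcal W$, and let $\omega_W$ be a local submersion defining $W$. Since $\mathcal I$ is onto and $W$ is invariant, Lemma 2.4 shows that $(H_c,\omega_W\circ\mathcal D)$ has a surjective derivative. Lemma 2.5 gives $\mathcal W$-transversality for typical $f$. By Lemma 3.7 this also settles (1) and (2). For (3) and (4) we show that a typical $f$ has no exceptional cycles.

**Step 2: Manifolds containing the exceptional jets.** Consider an exceptional cycle, take $r=1$, and put $\bar Z=M^{T_*/T}$. For each pair $\{z,\bar z\}$ of nonreal eigenvalues of $\bar Z$, let $S_z$ be the real operator that equals $\pm i$ on their generalized eigenspaces and $0$ on the others.

Let $W\subset\mathcal J_m^1$ consist of the jets with $\theta(0)=T$ and with $DP(0)$ conjugate to $M\exp(\sum s_zS_z)$ for small real $s_z$. This is an invariant submanifold. Countably many such manifolds contain all exceptional jets. Indeed, $T$ ranges over a countable set, and for given $T$ and $m$ there are finitely many Jordan forms up to these rotations.

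The tangent space of $W$ is described by $\delta\theta(0)=0$ and $\delta M\in[\mathfrak{gl}_m,M]+\operatorname{span}\{MS_z\}$. Hence
$$\omega_{b,C}=b\,\delta\theta(0)+\operatorname{tr}(CM^{-1}\delta M)$$
is conormal to $W$ whenever $b\in\mathbb R$, $CM=MC$ and $\operatorname{tr}(CS_z)=0$ for all $z$.

Call $\omega_{b,C}$ *null* if it annihilates the derivative of $\mathcal D$ along $\{H_c=0\}$. By Lemma 2.4, a null covector satisfies
$$-b\,\mathcal I^0(\delta f)(0)+\operatorname{tr}\big(C\,D\bar{\mathcal I}(\delta f)(0)\big)=0\qquad\text{whenever }\bar{\mathcal I}(\delta f)(0)=0,$$
where $\mathcal I^0$ is the $e_0$-component. Adding a suitable functional of $\bar{\mathcal I}(\delta f)(0)$, we obtain $\ell$ with $\ell\circ\mathcal I=0$. If $C=0$, then $b=0$ by Proposition 3.8. If $C\ne0$, then $q=1$ and
$$\ell_1(\mathbf v\,\eta)=\eta C\bar{\mathbf v}.\tag{4.1}$$

It suffices to find a space of covectors $\omega_{b,C}$, of dimension greater than $p$, with no nonzero null element. Indeed, choose functions vanishing on $W$ whose differentials form a basis of this space. Their compositions with $\mathcal D$, together with $H_c$, give more than $m+p$ independent equations. Lemma 2.5 then excludes their common zeros for typical $f$.

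We use one fact from linear algebra. If $U\subset\mathbb R^m$ is $M$-invariant, the operators that commute with $M$ and have range in $U$ form a space of dimension at least $\dim U$. This holds because the invariant factors of $M|_U$ divide the corresponding ones of $M$.

**Step 3: Class A.** If $\chi$ has a nonreal root $z$, the generalized eigenspace of $\bar Z$ for $\{z,\bar z\}$ has dimension at least $2N_*\ge4$. It contains an $M$-invariant subspace $U$ of dimension $4$. Otherwise all roots of $\chi$ are $\pm1$. By Lemma 3.7(1), the generalized eigenspaces of $\bar Z$ for $\pm1$ then have total dimension at least $5$, and their sum contains an $M$-invariant $U$ of dimension $3$ or $4$.

For $C$ with range in $U$, the trace conditions amount to one equation in the first case and none in the second. So the corresponding $\omega_{b,C}$ form a space of dimension at least $4$.

Let $V'$ be the preimage of $U$ in $V$. It has dimension at most $5$ and is therefore not exceptional. By (4.1) and Proposition 3.8, none of these covectors with $C\ne0$ is null. This proves (3).

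**Step 4: Class B.** By Lemma 3.7(3) and $N\ge3$, $\bar Z$ has an eigenvalue $\pm1$. Let $U$ be a minimal nonzero $M$-invariant subspace of its generalized eigenspace, and let $C\ne0$ commute with $M$ and have range $U$. We claim that, for $C'=C$ or for $C'=MC$, the plane spanned by $\omega_{1,0}$ and $\omega_{0,C'}$ has no nonzero null element.

Otherwise (3.5) and (4.1) give, on $J$,
$$\eta(t)C\bar\psi(t)=\eta(t)MC\bar\psi(t)=0,\qquad\eta(t)=\dot\gamma(t-1)\varphi(t-2)-\dot\gamma(t-2)\varphi(t-1).$$
By Lemma 3.4, $C\bar\psi(t)\ne0$ on a subinterval. There $C\bar\psi(t)$ and $MC\bar\psi(t)$ span $U$, so $\eta(t)$ vanishes on $U$.

Take $\mathbf v\in V$ with $0\ne\bar{\mathbf v}\in U$. The derivative of $\varphi\mathbf v/\dot\gamma$ at $t-1$ equals $A_1(t-1)\,\eta(t)\mathbf v/\dot\gamma(t-1)^2=0$. Hence $\varphi(\mathbf v-se_0)$ vanishes on an interval for some real $s$. This contradicts Lemma 3.4 and proves (4). ∎

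An invariant semialgebraic set is a finite union of invariant submanifolds, obtained by removing its top-dimensional smooth part repeatedly. So Theorem 4.1 applies to the usual degeneracy conditions.

**Corollary 4.2 (One-parameter families).** *Let $p=1$, in class A or class B. For typical $f$ the cycles of (DDE) form smooth curves, on which the nonhyperbolic cycles are isolated. Each nonhyperbolic cycle is of one of the following types.*

- *Fold: $m=1$, $M=1$, $P''(0)\ne0$ and $\partial_\alpha P(0)\ne0$. Moreover $\theta'(0)\ne0$, so the multiplier $1$ has algebraic multiplicity two and geometric multiplicity one.*
- *Period-doubling: $m=1$, the multiplier crosses $-1$ with nonzero speed, and the cubic normal form coefficient is nonzero.*
- *Neimark–Sacker: $m=2$, a pair of multipliers that are not roots of unity crosses the unit circle with nonzero speed, and the first Lyapunov coefficient is nonzero.*

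*In particular this holds for $\dot x(t)=-\mu x(t)+f(x(t-\tau))$, with $\mu\in\mathbb R$ fixed and the delay $\tau>0$ as the parameter.*

*Proof.* The jets in $\mathcal J_m^3$ whose multipliers all lie on the unit circle have codimension one in the three listed spectral cases, and at least two in all other cases with $m\geq1$. A root of unity in the third case, or the vanishing of $P''(0)$, $\theta'(0)$, the cubic coefficient or the Lyapunov coefficient, raises the codimension to two. Let $\mathcal W$ consist of the strata of these countably many sets. Regularity gives $\partial_\alpha P(0)\ne0$ at a fold. Transversality to the strata of codimension one gives the remaining claims. ∎

**Remark 4.3.** For $p=0$, Theorem 4.1 says that all cycles are hyperbolic. For $p=2$, in cases (1)–(3), it shows that the ODE list of codimension two bifurcations of cycles [5, 15] is complete for DDEs, including its nondegeneracy and transversality conditions. For any $p$, the theorem covers all incommensurable cycles and, in class A, all cycles with $m\le4$. The proofs are unchanged if $f$ is allowed to depend on $\alpha$. Taking $g=0$ and $\beta=1$ then gives the statements for generic families $f(\cdot,\alpha)$. ◊

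### 4.2. A bifurcation that is not generic for ODEs

Matrices having each of $-1$ and $e^{\pm i\pi/3}$ as an eigenvalue of geometric multiplicity at least $6$ form an invariant set of codimension $36+72=108$. Generic $107$-parameter families of ODEs therefore have no cycle with such multipliers.

**Theorem 4.4 (Failure of transversality).** *There is a nonempty $C^2$-open set of families*
$$\dot x(t)=F(x(t),x(t-1),\alpha),\qquad x(t)\in\mathbb R^3,\quad\alpha\in\mathbb R^{107},$$
*each of which has a cycle of period $2$ whose multipliers $-1$ and $e^{\pm i\pi/3}$ all have geometric multiplicity $6$. Hence the bound on $p$ in Theorem 4.1(3) cannot simply be dropped.*

*Proof.* **Step 1: Reduction to an ODE.** Choose a smooth embedding $\gamma:\mathbb R/2\mathbb Z\to\mathbb R^3$ with $\dot\gamma(t)=\dot\gamma(t-1)=(1,0,0)^\top$ on an interval $J\subset(0,1)$. Let $A_0,A_1$ be any smooth $2$-periodic matrices with
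$$A_0(t)\dot\gamma(t)+A_1(t)\dot\gamma(t-1)=\ddot\gamma(t).\tag{4.2}$$
Using a tubular neighborhood of the embedded curve $\Gamma$, we find $F$ that has $\gamma$ as a solution and $A_0,A_1$ as its partial derivatives along $\Gamma$.

Solutions of the linearized equation with $y(t+2)=zy(t)$ correspond, through $Y(t)=(y(t),y(t-1))$, to solutions of
$$\dot Y=XY,\quad Y(1)=SY(0),\qquad X=\begin{pmatrix}A_0(t)&A_1(t)\\z^{-1}A_1(t-1)&A_0(t-1)\end{pmatrix},\quad S(z)=\begin{pmatrix}0&z\,\mathrm{Id}\\ \mathrm{Id}&0\end{pmatrix}.$$
Let $U(z)$ be the fundamental matrix at time $1$. The multiplier condition is $U\equiv S$ modulo $z^3+1$. By Liouville's formula, $\det U$ is positive and independent of $z$. Also $\det S=-z^3\equiv1$.

**Step 2: Controllability.** Let $R=\mathbb R[z]/((z^3+1)(z-1))\cong\mathbb R\times\mathbb C\times\mathbb R$ and $Y_*=e_1+e_4\in\mathbb R^6$. The group
$$\mathsf G=\{B\in GL_6(R):\ \det B\in(0,\infty),\ B(1)Y_*=Y_*\}$$
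is connected. For $t\in J$, condition (4.2) at times $t$ and $t-1$ allows $X$ to range over a fixed linear subspace $\mathfrak a$ of the Lie algebra of $\mathsf G$. We claim that $\mathfrak a$ generates this Lie algebra.

Let $k\in\{2,3,5,6\}$. The space $\mathfrak a$ contains the elementary matrices $E_{ik}$, multiplied by $z^{-1}$ if $i\ge4>k$. The argument of Step 2 in Proposition 3.8, applied to the indices $2,3,5,6$, and one further bracket give $R\,E_{ik}$ for all $i\ne k$.

The space $\mathfrak a$ also contains $e_2(e_1^*-e_4^*)$ and $e_5(e_4^*-z^{-1}e_1^*)$. These two rows generate the module of all $\nu=\nu_1e_1^*+\nu_4e_4^*$ with $\nu(1)Y_*=0$. Brackets give $e_k\nu$, and then $e_i\nu-\nu_iE_{kk}$ for $i=1,4$. This yields the whole trace-free part of the Lie algebra. Since $E_{22}\in\mathfrak a$ has trace one, the claim follows.

By the Chow–Rashevskii theorem for groups [12], every element of $\mathsf G$ is the fundamental matrix over $J$ of some smooth, compactly supported $X:J\to\mathfrak a$ at which the endpoint map is a submersion. Fix $A_0,A_1$ outside $J$ and $J-1$, in such a way that they extend smoothly by zero over these intervals. We can then attain, submersively, every $U\in GL_6(R)$ with $\det U\in(0,\infty)$ and $U(1)\dot\Gamma(0)=S(1)\dot\Gamma(0)$.

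Choose $U\equiv S$ modulo $z^3+1$. Choose $U(1)$ so that $S(1)^{-1}U(1)$ fixes $\dot\Gamma(0)$ and equals $-\mathrm{Id}$ on a complement. Then $\det U=1$, so this choice is allowed.

**Step 3: Persistence.** Let $\tilde F$ be near $F$, and let $Y_0$ lie in a hyperplane transverse to $\Gamma$ at $\Gamma(0)$. Solve
$$\dot Y=\big(\tilde F(Y_1,Y_2),\tilde F(Y_2,Y_1)\big),\qquad Y(0)=Y_0,$$
on $[0,1]$, and form $X$ and $U$ from the derivatives of $\tilde F$ along this solution. Put
$$\Theta(\tilde F,Y_0)=\big(Y(1)-S(1)Y_0,\ U\bmod(z^3+1)\big).$$
If the first component vanishes, then $Y_1$ extends to a $2$-periodic solution of the DDE. The second component lies in the group of matrices over $\mathbb R[z]/(z^3+1)$ with positive real determinant. This group has dimension $108-2$, so the target of $\Theta$ has dimension $112$.

At our cycle $D_{\tilde F}\Theta$ is onto. Indeed, variations that vanish along $\Gamma$ cover the second factor by Step 2, and variations of the values along $\Gamma$ cover the first. By the choice of $U(1)$, the map $D_{Y_0}\Theta$ is injective, of rank $5$. Hence there are $F_1,\dots,F_{107}$ such that
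$$(\alpha,Y_0)\mapsto\Theta\Big(F+\sum_i\alpha_iF_i,\,Y_0\Big)$$
is a local diffeomorphism onto a neighborhood of $(0,S)$. The value $(0,S)$ is then attained by every family that is $C^2$-close to this one. ∎

## 5. Conclusion and outlook

For generic scalar equations with one delay, and for generic dissipative equations of Mackey–Glass type, the local bifurcations of cycles obey the codimension count of ODE theory for any number of parameters. For systems with discrete delays this holds up to codimension three (Theorem 4.1), which includes the bifurcations treated by periodic normalization [1, 5]. The count can fail only at exceptional cycles, whose period is commensurable with the delays, and it does fail at some of them (Theorem 4.4).

The least number of parameters for which transversality fails for systems lies between $4$ and $107$; we have not determined it. We have also not treated several delays varying independently, or state-dependent delays. In those settings the solution map lacks the smoothness used in Section 2.
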